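\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0mm,label=\textit{(\alph*)}}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof that stress-linked pairs of vertices are globally linked}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two vertices of a graph are globally linked in $\CC^d$ if their squared distance is determined by the squared edge lengths in every generic realization of the graph in $\CC^d$. Garamv\"olgyi introduced $d$-stress-linked pairs, which are defined in terms of equilibrium stresses, and proved that they are globally linked in $\CC^d$, and hence in $\RR^d$. His proof goes through the dual of the measurement variety and the reflexivity theorem.

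We give a self-contained proof, about half a page long, that uses only linear algebra and the chain rule for derivations of fields. The key fact is that an equilibrium stress has zero energy. A weighted form of this fact gives a short proof of his cocircuit theorem. As an application, we recover his characterization of $2$-stress-linked pairs without using the generic stress matroid.
\end{abstract}

\section{Introduction}

A basic question in rigidity theory asks which distances in a generic framework can be recovered from its edge lengths. The graphs for which all of them can be recovered are called \emph{globally $d$-rigid}, where $d$ is the dimension. Connelly~\cite{C05} and Gortler, Healy and Thurston~\cite{GHT} characterized these graphs by their equilibrium stresses. The corresponding notion for a single distance, that of a \emph{globally linked} pair of vertices, was introduced by Jackson, Jord\'an and Szabadka~\cite{JJS}.

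Garamv\"olgyi~\cite{G} brought stresses to bear on such pairs. Informally, he calls $\{u,v\}$ \emph{$d$-stress-linked} in $G$ if adding the edge $uv$ to a generic framework creates a new stress, but this stress imposes no equilibrium conditions beyond those imposed by the old ones. The central theorem about this notion~\cite[Theorem 4.2]{G} says that $d$-stress-linked pairs are globally linked in $\CC^d$. Garamv\"olgyi, Jackson and Jord\'an~\cite{GJJ} used it to show that minimally globally $d$-rigid graphs are independent in the $(d+1)$-dimensional rigidity matroid. For $d=2$, Jord\'an and Tanigawa~\cite{JT} proved that the two properties are equivalent. For general $d$, we know of no proof of the theorem other than the original one.

That proof has two steps. The first is Connelly's theorem that a framework equivalent to a generic one has all of its stresses; in~\cite{G} this is derived from generic smoothness of the map onto the measurement variety. The second step takes a generic point of the dual variety. Its contact locus is a linear space by the reflexivity theorem, and is identified with the closure of the image of a stress kernel. If the distance between $u$ and $v$ took two values, then this space would contain a line that contradicts the fiber dimension theorem.

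In this paper we prove the theorem in full without any of this geometry (Theorem~\ref{thm:main}). We keep the first step, but prove it by differentiating the equations $m_e(p)=m_e(q)$ for the squared edge lengths with respect to the coordinates of the generic configuration $p$ (Theorem~\ref{thm:connelly}). We replace the second step by a subtraction: a common stress $\omega$ of $(G+uv,p)$ and $(G+uv,q)$ satisfies
\[
\sum_e \omega_e m_e(p)=0=\sum_e \omega_e m_e(q),
\]
so the two frameworks cannot differ in the length of a single stressed edge.

The tools are classical, and what we add is their use here. The energy identity above goes back to Connelly~\cite{C82}. Extending derivations is the standard way to turn algebraic dependence into linear dependence, as in Ingleton's theorem on algebraic matroids in characteristic zero~\cite{I}.

The proof of the main theorem is complete once Theorem~\ref{thm:main} has been proved, and the rest of the paper shows what else the method gives. In Section~\ref{sec:cocircuit} we use a weighted energy identity to prove the cocircuit theorem, whose proof in~\cite{G} rests on the generic stress matroid. In Section~\ref{sec:applications} we deduce the characterization of $2$-stress-linked pairs.

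\section{Preliminaries}

Throughout, $G=(V,E)$ is a finite simple graph and $d$ is a positive integer. For $x,y\in\CC^d$ we write $x\cdot y=\sum_k x_ky_k$, without conjugation.

\subsection{Frameworks and stresses}

A \emph{configuration} is a map $p:V\to\CC^d$, and $(G,p)$ is then a \emph{framework}. We write $p_i$ for the position of the vertex $i$, and $p^1,\dots,p^d\in\CC^V$ for the \emph{coordinate vectors} of $p$. We call $p$ \emph{generic} if its $d|V|$ coordinates are algebraically independent over $\QQ$. Put $m_{ij}(p)=(p_i-p_j)\cdot(p_i-p_j)$. The frameworks $(G,p)$ and $(G,q)$ are \emph{equivalent} if $m_e(p)=m_e(q)$ for all $e\in E$. A pair $\{u,v\}$ is \emph{globally linked in $G$ in $\CC^d$} if $m_{uv}(p)=m_{uv}(q)$ whenever $p$ is generic and $(G,q)$ is equivalent to $(G,p)$. Restricting to real $p$ and $q$ gives the definition for $\RR^d$, so the complex property implies the real one.

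The \emph{rigidity matrix} $R(G,p)$ is the Jacobian of $(m_e)_{e\in E}$ at $p$. Its left kernel $S(G,p)\subseteq\CC^E$ is the space of \emph{stresses} of $(G,p)$. Stresses of subgraphs are always extended by zeros. The \emph{stress matrix} of a vector $\omega\in\CC^E$ is the symmetric matrix $\Omega$ given by
\[
(\Omega f)_i=\sum_{j:\,ij\in E}\omega_{ij}(f_i-f_j),\qquad f\in\CC^V.
\]
The entries of $\omega^TR(G,q)$ are the numbers $2(\Omega q^k)_i$. Thus $\omega\in S(G,q)$ if and only if $\Omega q^k=0$ for all $k$. In that case the \emph{energy} of $\omega$ vanishes:
\begin{equation}\label{eq:energy}
\sum_{e\in E}\omega_e m_e(q)=\sum_{k=1}^d (q^k)^T\Omega\, q^k=0 .
\end{equation}

The \emph{shared stress kernel} $K_1(G,p)\subseteq\CC^V$ is the intersection of the spaces $\ker\Omega$ over all $\omega\in S(G,p)$. For generic $p$, put
\[
r_d(G)=\rk R(G,p),\qquad k_{d,G}=\dim K_1(G,p).
\]
These numbers do not depend on $p$, since they are computed by Gaussian elimination in the rational function field $\QQ(p)$. The row matroid of $R(G,p)$ is the \emph{rigidity matroid} $\cR_d(G)$. A pair $\{u,v\}$ is \emph{$\cR_d$-linked} in $G$ if $r_d(G+uv)=r_d(G)$. An edge $e$ is an \emph{$\cR_d$-bridge} if $r_d(G-e)<r_d(G)$, that is, if all stresses of $(G,p)$ vanish on $e$.

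\subsection{Stresses of equivalent frameworks}

We need one textbook fact~\cite[Chapter VIII, \S5]{L}: \emph{a derivation $D$ of a field of characteristic zero extends to every finitely generated extension field.} One adjoins the generators $a$ one at a time. If $a$ is transcendental, one sets $Da=0$. If $a$ has minimal polynomial $g$, one sets $Da=-g^D(a)/g'(a)$, where $g^D$ is obtained by applying $D$ to the coefficients of $g$.

The following theorem is due to Connelly~\cite{C05}; see~\cite{GT,G} for the complex setting.

\begin{theorem}\label{thm:connelly} \emph{(Equivalent frameworks have the same stresses.)}\newline
If $p$ is generic and $(G,q)$ is equivalent to $(G,p)$, then $S(G,p)=S(G,q)$.
\end{theorem}
\begin{proof}
The coordinates of $p$ are independent variables over $\QQ$, so the partial derivatives with respect to them are derivations of $\QQ(p)$. Extend these to derivations $D_1,\dots,D_{d|V|}$ of $\QQ(p,q)$, and apply them to the equations $m_e(p)=m_e(q)$. The chain rule gives
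\[
R(G,p)=R(G,q)\,J,
\]
where the $s$-th column of $J$ is $D_sq$. Hence $S(G,q)\subseteq S(G,p)$. A minor of the rigidity matrix that vanishes at $p$ is the zero polynomial, so it also vanishes at $q$. Thus $\rk R(G,q)\le\rk R(G,p)$, and the inclusion is an equality.
\end{proof}

\section{Stress-linked vertex pairs}

Following~\cite{G}, a pair $\{u,v\}$ is \emph{$d$-stress-linked} in $G$ if
\[
r_d(G+uv)=r_d(G)\qquad\text{and}\qquad k_{d,G+uv}=k_{d,G}.
\]
We first restate this definition, as in~\cite[Proposition 4.1]{G}.

\begin{proposition}\label{prop:witness} \emph{(Witnesses.)}\newline
Let $u,v$ be nonadjacent and let $p$ be generic. Then $\{u,v\}$ is $d$-stress-linked in $G$ if and only if some $\omega\in S(G+uv,p)$ satisfies $\omega_{uv}=1$ and $K_1(G,p)\subseteq\ker\Omega$. We call such an $\omega$ a \emph{witness}.
\end{proposition}
\begin{proof}
The ranks agree exactly when there is a stress $\omega$ with $\omega_{uv}=1$. For any such $\omega$ we have $S(G+uv,p)=S(G,p)+\CC\omega$, and so $K_1(G+uv,p)=K_1(G,p)\cap\ker\Omega$.
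\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main} \cite[Theorem 4.2]{G} \emph{(Stress-linked pairs are globally linked.)}\newline
Every $d$-stress-linked pair $\{u,v\}$ of $G$ is globally linked in $G$ in $\CC^d$, and hence in $\RR^d$.
\end{theorem}
\begin{proof}
We may assume that $uv\notin E$. Let $p$ be generic, let $(G,q)$ be equivalent to $(G,p)$, and let $\omega$ be a witness. By Theorem~\ref{thm:connelly}, the coordinate vectors of $q$ lie in $K_1(G,p)\subseteq\ker\Omega$. So $\omega$ is a stress of both $(G+uv,p)$ and $(G+uv,q)$, and~\eqref{eq:energy} gives
\[
m_{uv}(q)=-\sum_{e\in E}\omega_em_e(q)=-\sum_{e\in E}\omega_em_e(p)=m_{uv}(p).\qedhere
\]
\end{proof}

\subsection{The cocircuit theorem}\label{sec:cocircuit}

Identity~\eqref{eq:energy} shows that two frameworks with a common stress cannot differ on just one stressed edge. To handle two edges we insert weights. The next lemma takes the place of the projective invariance of stresses~\cite{RW}, which is used in~\cite[Theorem 3.13]{G}. Similar computations relate distance matrices to Gale matrices; see~\cite{A}.

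\begin{lemma}\label{lem:weighted} \emph{(Weighted energy identity.)}\newline
If $\omega\in S(G,q)$ and $f\in\ker\Omega$, then $\sum_{ij\in E}\omega_{ij}(f_i+f_j)\,m_{ij}(q)=0$.
\end{lemma}
\begin{proof}
Put $s_i=q_i\cdot q_i$, so that $m_{ij}(q)=2q_i\cdot(q_i-q_j)-(s_i-s_j)$. Since $\omega$ is a stress,
\[
\sum_{j:\,ij\in E}\omega_{ij}m_{ij}(q)=-(\Omega s)_i .
\]
Multiplying by $f_i$ and summing over $i$ shows that the sum in the statement is $-f^T\Omega s=0$.
\end{proof}

\begin{theorem}\label{thm:cocircuit} \cite[Theorems 4.6 and 4.7]{G} \emph{(Cocircuit theorem.)}\newline
Let $\{u,v\}$ be a nonadjacent $d$-stress-linked pair in $G$, and let $e$ be an $\cR_d$-bridge of $G$. Then $e$ is an $\cR_d$-bridge of $G+uv$, and $\{u,v\}$ is $d$-stress-linked in $G-e$.
\end{theorem}
\begin{proof}
Let $e=ab$, let $p$ be real and generic, and let $\omega$ be a witness. We have $S(G-e,p)=S(G,p)$, so both claims follow once we show that $\omega_e=0$.

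The rank of $R(G-e,\cdot)$ is maximal at $p$, and hence constant near $p$. By the constant rank theorem, the real frameworks equivalent to $(G-e,p)$ form a manifold near $p$, with tangent space $\ker R(G-e,p)$ at $p$. As $e$ is a bridge, the differential of $m_e$ does not vanish on this space. So some $(G-e,q)$ equivalent to $(G-e,p)$ has $m_e(q)\ne m_e(p)$.

By Theorem~\ref{thm:connelly}, the coordinate vectors of $q$ lie in $K_1(G-e,p)=K_1(G,p)$, so $\omega$ is a stress of $(G+uv,q)$. Put $\alpha=\omega_e(m_e(q)-m_e(p))$ and $\beta=m_{uv}(q)-m_{uv}(p)$. Applying Lemma~\ref{lem:weighted} at $q$ and at $p$ and subtracting, we get
\[
\alpha(f_a+f_b)+\beta(f_u+f_v)=0\qquad\text{for all } f\in\ker\Omega .
\]
Taking $f$ constant gives $\beta=-\alpha$. Taking $f=p^1$ then gives $\alpha(p^1_a+p^1_b-p^1_u-p^1_v)=0$. The second factor is nonzero, because $p$ is generic and $\{a,b\}\neq\{u,v\}$. Hence $\alpha=0$, and so $\omega_e=0$.
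\end{proof}

\section{Applications}\label{sec:applications}

We now derive the characterization of $2$-stress-linked pairs. The arguments in this section are those of~\cite{G}, shortened by the use of witnesses and by treating all small separators at once.

Observe first that a pair which is $d$-stress-linked in a subgraph $G_0$ of $G$ is $d$-stress-linked in $G$. Indeed, members of $K_1(G,p)$ restrict to members of $K_1(G_0,p)$, so the same witness works.

\begin{theorem}\label{thm:gluing} \cite[Theorem 4.12]{G} \emph{(Gluing theorem.)}\newline
Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ share at most $d+1$ vertices. A pair $\{u,v\}$ of shared vertices that is $\cR_d$-linked in both graphs is $d$-stress-linked in $G$.
\end{theorem}
\begin{proof}
We may assume that $uv\notin E$. For generic $p$, choose $\omega_i\in S(G_i+uv,p)$ with value $1$ on $uv$. Then $\omega_1-\omega_2\in S(G,p)$. So for $f\in K_1(G,p)$, the vector $h=\Omega_1f=\Omega_2f$ is supported on the shared vertices. It is orthogonal to $\ker\Omega_1$, which contains the constants and $p^1,\dots,p^d$. Thus $h$ is an affine dependence among at most $d+1$ generic points, so $h=0$. Hence $\omega_1$ is a witness.
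\end{proof}

A graph with no isolated vertices is \emph{$\cR_2$-connected} if its matroid $\cR_2$ is connected. We identify circuits of $\cR_2$ with the subgraphs they span. For nonadjacent $u,v$, let $\kappa_H(u,v)$ be the largest number of internally disjoint $u,v$-paths in $H$. Like~\cite{G}, we rely on the following results of Jackson and Jord\'an~\cite{JJ}. The value of $k_{2,H}$ in \textit{(b)} comes from combining their characterization of global $2$-rigidity with~\cite{GHT}. For \textit{(c)}, see also~\cite[Lemma 4.9]{GJ}.

\begin{theorem}\label{thm:JJ} \emph{(Facts about the plane.)}
\begin{enumerate}
\item An $\cR_2$-connected graph with at least two edges is $2$-connected, and remains so after any edge is deleted.
\item A $3$-connected graph $H$ with no $\cR_2$-bridges is $\cR_2$-connected, and satisfies $r_2(H)=2|V(H)|-3$ and $k_{2,H}=3$.
\item Let $H_1,H_2$ have at least three vertices each, and let $H_1\cap H_2$ consist of an edge $xy$ and its ends. Let $H$ be $H_1\cup H_2$ or $(H_1\cup H_2)-xy$. Then $H$ is $\cR_2$-connected if and only if both $H_1$ and $H_2$ are.
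\end{enumerate}
\end{theorem}

\begin{theorem} \cite[Theorem 4.15]{G} \emph{(Stress-linked pairs in the plane.)}\newline
A nonadjacent pair $\{u,v\}$ is $2$-stress-linked in $G$ if and only if $u$ and $v$ lie in an $\cR_2$-connected subgraph $H$ of $G$ with $\kappa_H(u,v)\ge3$.
\end{theorem}
\begin{proof}
We omit the prefixes from ``$2$-stress-linked'' and ``$\cR_2$-linked''. The labels \textit{(a)}--\textit{(c)} refer to Theorem~\ref{thm:JJ}.

For sufficiency, we show by induction on $|V(H)|$ that $\{u,v\}$ is stress-linked in $H$. If $H$ is $3$-connected, then by \textit{(b)} the rank is as large and the shared stress kernel as small as possible, so adding $uv$ changes neither. Otherwise $H$ has a separating pair $\{x,y\}$, and we can write $H+xy=H_1\cup H_2$ as in \textit{(c)}. Since $\kappa_H(u,v)\geq3$, we may assume that $u,v\in V(H_1)$. Both $H_i$ are $\cR_2$-connected, so $\{x,y\}$ is linked in both graphs $H_i-xy$. By Theorem~\ref{thm:gluing} it is stress-linked in $H$, which settles the case $\{u,v\}=\{x,y\}$.

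If $\{u,v\}\ne\{x,y\}$, then at most one of three internally disjoint $u,v$-paths contains both $x$ and $y$. Rerouting it along $xy$ shows that $\kappa_{H_1}(u,v)\ge3$. By induction, $\{u,v\}$ is stress-linked in $H_1$, and so in $H+xy$. As $H$ and $H+xy$ have the same rank and the same shared stress kernel, it is also stress-linked in $H$.

For necessity, we use induction on $|V|+|E|$, and fix a real generic $p$. By Theorem~\ref{thm:cocircuit} we may assume that $G$ has no $\cR_2$-bridges. Since $G$ has an edge, it then contains a circuit, and so $|V|\ge4$. If $G$ is $3$-connected, take $H=G$ and apply \textit{(b)}. Otherwise write $G=G_1\cup G_2$, where the $G_i$ are edge-disjoint, have at least three vertices each, and share exactly two vertices $x,y$. These two vertices cannot separate $u$ from $v$: reflecting one side in the line through $p_x$ and $p_y$ would change $m_{uv}$, contrary to Theorem~\ref{thm:main}. So we may assume that $u,v\in V(G_1)$ and $xy\notin E(G_2)$.

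Suppose that $\{u,v\}=\{x,y\}$ and that this pair is linked in both $G_i$. Choose circuits $C_i\subseteq G_i+uv$ containing $uv$. Then $H=(C_1\cup C_2)-uv$ is $\cR_2$-connected by \textit{(c)}, and $\kappa_H(u,v)\ge4$ by \textit{(a)}. Hence, by symmetry, we may assume that if $\{u,v\}=\{x,y\}$, then this pair is not linked in $G_2$.

Put $G'=G_1+xy$ if $\{x,y\}$ is linked in $G_2$, and $G'=G_1$ otherwise. Then $u,v$ are nonadjacent in $G'$, and we claim that they form a stress-linked pair there.

Let $\sigma\in S(G+uv,p)$. The restriction of $\sigma$ to $E(G_2)$ exerts forces only at $x$ and $y$. These forces have zero sum and zero moment, so they are opposite and parallel to $p_x-p_y$. Thus the restriction extends to a stress $\sigma''$ of $(G_2+xy,p)$, which vanishes on $xy$ unless $\{x,y\}$ is linked in $G_2$. It follows that
\[
\sigma=\sigma'+\sigma'',\qquad\text{where }\sigma'\in S(G'+uv,p)\text{ and }\sigma'_{uv}=\sigma_{uv}.
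\]
Given $f\in K_1(G',p)$, extend $f$ to $V$ so that on $V(G_2)$ it is an affine function of the position. The stress matrix of every $\sigma''$ annihilates $f$, so the decomposition above, applied to the stresses of $(G,p)$, shows that $f\in K_1(G,p)$. If $\omega$ is a witness for $G$, then $\Omega f=0$ and $\Omega''f=0$, whence $\Omega'f=0$. So $\omega'$ is a witness for $G'$, as claimed.

By induction, $G'$ has a subgraph $H$ of the required kind. If $H\not\subseteq G$, then $xy\in E(H)$, and $G_2+xy$ has a circuit $C$ containing $xy$. The graph $(H\cup C)-xy\subseteq G$ is $\cR_2$-connected by \textit{(c)}. It has three internally disjoint $u,v$-paths, since a path using $xy$ can be rerouted through $C-xy$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:main} uses very little about squared distances. Let $g$ and $f_e$, $e\in E$, be homogeneous polynomials of the same positive degree with rational coefficients, and let $p$ be generic. Suppose that a relation $\nabla g=\sum_e c_e\nabla f_e$, with constants $c_e\in\CC$, holds at every point where all linear relations among the vectors $\nabla f_e(p)$ hold. Then the equations $f_e(q)=f_e(p)$, $e\in E$, imply $g(q)=g(p)$. Indeed, the proof of Theorem~\ref{thm:connelly} applies unchanged, and Euler's formula replaces~\eqref{eq:energy}. An extension of stress-linkedness to such maps is proposed in~\cite[Section 6]{G} for the case where the shared stress kernel is irreducible. With the definition just given, this implication needs no such assumption.

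Our argument does not address the converse of Theorem~\ref{thm:main}, which is conjectured in~\cite[Conjecture 6.1]{G}. It holds for $d\le2$ by~\cite{G,JT} and, as far as we know, is open for $d\ge3$.

\end{document}
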